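\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Obs}{\mathrm{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\begin{center}
{\LARGE\bf Which Point Forecasts Can Be Evaluated?\\[2mm]
A Characterization of Elicitability}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A statistical functional is elicitable if truthful forecasts of it are the
only ones that minimize the expectation of some scoring function. Many
functionals are not elicitable, and it is tempting to evaluate them by
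criteria other than mean scores. We prove that this cannot succeed. If any
numerical measure of the joint distribution of forecasts and observations
always rates truthful forecasts strictly best, then the functional is
elicitable. The measure need not be additive, continuous or measurable.

We also give a necessary and sufficient condition for elicitability in terms
of level sets alone: it must be impossible to undo, at zero cost, the mixing
of two distributions with no correct forecast in common. Osband's convexity
condition is the simplest instance. The results cover set-valued functionals
of any dimension on classes of densities, without continuity or smoothness,
under two non-degeneracy assumptions. They extend to continuous identifiable
functionals on classes that are not dominated.

The same cost describes dominance among ideal forecasts, which gives a theorem
of Blackwell--Le Cam type for general functionals. As an application, the pair
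of value-at-risk and marginal expected shortfall has no strictly consistent
numerical performance measure of any kind.
\end{abstract}

\section{Introduction}

A point forecast reports one feature of an uncertain outcome, such as a mean,
a quantile or a risk measure. Gneiting (2011) argued that this feature, a
statistical functional, should be named in advance and assessed by a scoring
function that is consistent for it. He left two questions open. Which
functionals admit a strictly consistent scoring function, that is, which are
\emph{elicitable}? And how should forecasts be compared when the functional,
like conditional value-at-risk, is not elicitable? We show that the two
questions are closely tied.

\subsection{Using performance measures to evaluate point forecasts}

The theory of elicitability takes for granted that a record of forecasts $x_i$
and observations $y_i$ is summarized by a mean score,
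\begin{equation}\label{eq:mean}
\frac1n\sum_{i=1}^n S(x_i,y_i).
\end{equation}
Practice is more varied. Forecasters are rated by correlations, medians of
errors, threat scores, calibration errors, composite indices (Gupta et
al.\ 2009) and backtest statistics (Acerbi and Sz\'ekely 2014). In large
samples each of these is a function of the joint distribution of the forecast
and the observation. Mean scores give only the linear functions of that
distribution.

So when a functional is shown not to be elicitable, one may hope that the
fault lies with the form \eqref{eq:mean}, and that some other criterion will
reward truthful forecasts. Whether such functionals can be ranked soundly at
all has been a recurring concern in risk management (Ziegel 2016; Fissler and
Hoga 2024).

\subsection{An example}\label{sec:example}

Osband (1985) observed that an elicitable functional has convex level sets.
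The following example shows what else can go wrong. Let $Y=(Z,\Theta)$, where
$Z$ is complex and $\Theta$ is real, and consider the ratio of expectations
\[
T(F)=\frac{\E_F Z}{1+\mathrm{i}\,\E_F\Theta}.
\]
The level set at $x$ is defined by the linear equation
$\E_F[Z-x(1+\mathrm{i}\Theta)]=0$, so it is convex.

\begin{table}[t]
\caption{Sixteen equally likely forecast cases, four for each $k=0,1,2,3$.
\label{tab:example}}
\small
\begin{center}
\begin{tabular}{cccc}
\hline\hline
$\E_F Z$ & $\E_F\Theta$ & Expert & Impostor \rule{0mm}{4.5mm}\\
\hline
$\mathrm{i}^k(1+\mathrm{i})$ & $1$ & $\mathrm{i}^k$ & $\mathrm{i}^k(1+\mathrm{i})$ \rule{0mm}{4.5mm}\\
$\mathrm{i}^k(1-\mathrm{i})$ & $-1$ & $\mathrm{i}^k$ & $\mathrm{i}^k(1-\mathrm{i})$\\
$\mathrm{i}^k(1+\mathrm{i})$ & $0$ & $\mathrm{i}^k(1+\mathrm{i})$ & $\mathrm{i}^k$\\
$\mathrm{i}^k(1-\mathrm{i})$ & $0$ & $\mathrm{i}^k(1-\mathrm{i})$ & $\mathrm{i}^k$\\
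\hline
\end{tabular}
\end{center}
\end{table}

Let $Y$ take its values at the four vertices of a large tetrahedron in
$\mathbb{C}\times\R$, so that a distribution is determined by its mean.
Table~\ref{tab:example} lists sixteen cases and two forecasters. The
{\bf expert} is always right, and the {\bf impostor} is always wrong. Both use
the same eight forecast values, each in exactly two cases. For either
forecaster, the mean of $Y$ given the forecast $x$ is $(x,0)$. Thus they have
the same joint distribution of forecast and observation, and no summary of
that distribution can tell them apart.

This obstruction defeats all criteria at once. But some functionals that are
not elicitable admit no exact impostor. For these it is less clear what a
nonlinear or discontinuous criterion might achieve.

\subsection{Discussion}

We prove that such a criterion achieves nothing more. In the setting of
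Section~\ref{sec:theory}, the following are equivalent.
\begin{itemize}
\item The functional is elicitable.
\item Some numerical performance measure, of whatever form, is strictly
consistent for it.
\item Undoing the mixture of two distributions with no correct forecast in
common always has a positive cost.
\end{itemize}
The cost is defined from the level sets and does not refer to scoring
functions. The third statement therefore strengthens Osband's condition into
one that is also sufficient.

Characterizations were known in special cases. For continuous real-valued
functionals that are nowhere locally constant, convex level sets suffice
(Lambert, Pennock and Shoham 2008; Steinwart et al.\ 2014). For functionals
with finitely many values, the level sets must form a power diagram (Lambert
and Shoham 2009). In general, convexity is not enough (Heinrich 2014;
Frongillo and Kash 2015). Fissler and Ziegel (2016) derived necessary
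differential conditions for vector-valued functionals under smoothness
assumptions. Frongillo and Kash (2021a) recast elicitability as the existence
of a suitable convex function. The general problem is listed as open by
Frongillo, Kash and Becker (2016) and Frongillo and Kash (2021b). All of this
work concerns mean scores, and we know of no earlier result that derives
elicitability from an arbitrary performance measure.

Our proofs borrow several ideas. The link between scores and concave functions
is classical (Savage 1971; Frongillo and Kash 2021a). Pooling and deficiency
come from the comparison of experiments (Blackwell 1953; Le Cam 1964).
Conversions aided by a vanishing auxiliary system, and their duality with
entropies, appear in Lieb and Yngvason (1999) and Fritz (2017). Linear
representations of \emph{continuous} preferences that respect mixing are known
in decision theory (Dubra, Maccheroni and Ok 2004; Cerreia-Vioglio, Maccheroni
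and Marinacci 2017). We dispense with continuity by means of the counting
argument that Debreu (1954) used for the lexicographic order.

\subsection{Plan of the paper}

Section~\ref{sec:theory} sets out the framework and states the main result,
Theorem~\ref{th:main}, along with a characterization of forecast dominance.
Section~\ref{sec:examples} gives examples, including two that show the role of
the assumptions. Section~\ref{sec:other} treats other classes of
distributions, and Section~\ref{sec:discussion} closes with a discussion.
Proofs are deferred to the appendices.

\section{A decision-theoretic approach to general performance measures}
\label{sec:theory}

\subsection{Decision-theoretic setting}

The ingredients are as follows.
\begin{enumerate}
\item[(a)] An \emph{observation domain} $\Obs$, with a countably generated
$\sigma$-algebra, a $\sigma$-finite measure $\lambda$, and a measurable
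function $b:\Obs\to[1,\infty)$ that specifies a moment condition. We write
$\cE$ for the separable Banach lattice of signed measures $r\ll\lambda$ with
$\|r\|=\int b\,\mathrm{d}|r|<\infty$.
\item[(b)] A convex class $\cF\subseteq\cE$ of probability measures.
\item[(c)] An \emph{action domain} $\A$, which is an arbitrary set.
\item[(d)] A \emph{functional} $T$, which assigns to each $F\in\cF$ a nonempty
set $T(F)\subseteq\A$ of correct forecasts.
\end{enumerate}

\begin{table}[t]
\caption{Assumptions on the class $\cF$ and the functional $T$.
\label{tab:assumptions}}
\small
\begin{center}
\begin{tabular}{lp{11.5cm}}
\hline\hline
(A0) & There is an $F_+\in\cF$ such that $r+F_+$ is a multiple of a member of
$\cF$ for every nonnegative $r\in\cE$. \rule{0mm}{4.5mm}\\
(A1) & For each $x\in\A$ there is an $F_x\in\cF$ with $T(F_x)=\{x\}$.\\
(A2) & For each $x\in\A$ and $F\in\cF$ there are $G\in\cF$ and $p\in(0,1)$
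with $x\in T(pF+(1-p)G)$.\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:assumptions} lists our assumptions. Condition (A0) holds if
$\cF$ consists of all probability densities with finite $b$-moment, or of all
strictly positive ones. Condition (A1) holds for every single-valued
functional if $\A$ is its range. Condition (A2) excludes boundary values of
$T$. It holds if $T$ has an identification function $V:\A\times\Obs\to\R^k$,
in the sense that $\E_FV(x,Y)=0$ exactly when $x\in T(F)$, and the origin is
interior to $\{\E_FV(x,Y):F\in\cF\}$ for each $x$. This is a standard
requirement (Fissler and Ziegel 2016).

If $\Obs$ is finite and $\cF$ is the open probability simplex, then
\emph{every} single-valued functional, with $\A$ its range, satisfies all
three conditions.

\subsection{Consistency}

A \emph{scoring function} is a map $S:\A\times\Obs\to[0,\infty)$ such that
$S(x,\cdot)$ is measurable and $S(x,F)=\E_FS(x,Y)$ is finite for all $x\in\A$
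and $F\in\cF$. It is \emph{consistent} if every $x\in T(F)$ minimizes
$S(\cdot,F)$, and \emph{strictly consistent} if there are no other minimizers.
Its \emph{Bayes risk} is $H_S(F)=\inf_xS(x,F)$. The functional is
\emph{elicitable} if it has a strictly consistent scoring function.

A general performance measure cannot be examined one case at a time, so we
need to describe collections of cases. Write $[F]$ for the unit mass at $F$. A
\emph{population} is a finite or countable sum
\[
P=\sum_ip_i[F_i],\qquad p_i>0,\quad F_i\in\cF,\quad
\|P\|=\sum_ip_i\|F_i\|<\infty.
\]
Case $i$ occurs with relative frequency proportional to $p_i$, and its outcome
has distribution $F_i$. The total weight is $|P|=\sum_ip_i$, and the
\emph{outcome measure} is $m(P)=\sum_ip_iF_i$. Populations can be added and
rescaled, and we allow the empty population $0$.

A \emph{forecaster} for $P\neq0$ is a representation of $P$ as above, together
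with a forecast $x_i\in\A$ for each term. The same distribution may occur in
several terms, which allows for randomization. The forecaster is \emph{ideal}
if $x_i\in T(F_i)$ for all $i$. The forecaster's \emph{joint law} is
\[
\mu=\frac1{|P|}\sum_ip_i\,\delta_{x_i}\otimes F_i.
\]

\begin{definition}
{\em A \emph{performance measure} is any map $M$ from joint laws to
$[-\infty,\infty]$. It is \emph{consistent} for $T$ if $M(\mu)\le M(\mu')$
whenever $\mu$ and $\mu'$ are the joint laws of two forecasters for the same
population, the first of whom is ideal. It is \emph{strictly consistent} if,
in addition, equality implies that the second is ideal.}
\end{definition}

Nothing is assumed about how $M$ ranks two forecasters who both make mistakes.
A consistent measure gives the same value to all ideal forecasters for $P$,
and we denote this value by $M(P)$.

\subsection{Pooling, refinement and deficiency}

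For a finite population $R=\sum_ip_i[F_i]\ne0$, let
\[
R^\circ=|R|\,\big[\,m(R)/|R|\,\big]
\]
be the population in which the cases of $R$ are merged into one, and put
$0^\circ=0$. Call $R$ \emph{unanimous} if $\bigcap_iT(F_i)\neq\emptyset$. We
consider two moves on finite populations.
\begin{itemize}
\item \emph{Pooling} replaces $B+R$ by $B+R^\circ$. The forecaster forgets
which case of $R$ has occurred.
\item \emph{Neutral refinement} replaces $B+R^\circ$ by $B+R$, provided that
$R$ is unanimous. The forecaster learns something that has no bearing on $T$.
\end{itemize}
Write $P\rightsquigarrow Q$ if finitely many moves lead from $P$ to $Q$. Both
moves preserve the outcome measure.

\begin{definition}
{\em For finite populations with $m(P)=m(Q)$, the \emph{deficiency} is
\begin{equation}\label{eq:delta}
\delta(P,Q)=\inf\big\{\|U\|:\ P+U\rightsquigarrow Q+U^\circ\big\},
\end{equation}
where $U$ ranges over finite populations.}
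\end{definition}

In words, we may pay for converting $P$ into $Q$ by giving up the information
in an auxiliary population $U$, and $\delta(P,Q)$ is the lowest price. It is
finite, since $U=Q$ is feasible. In particular, $\delta(R^\circ,R)$ is the cost
of undoing a pooling. When this cost vanishes, no consistent performance
measure reliably rewards the information in $R$.

\begin{theorem}\label{th:tie}
Let $M$ be consistent for $T$, and let $R\ne0$ be a finite population with
$\delta(R^\circ,R)=0$. Then for every $\eta>0$ there is a population $B$ with
$\|B\|\le\eta$ and
\[
M(R+B)=M(R^\circ+B).
\]
\end{theorem}

This holds for any functional on any convex class of distributions with finite
$b$-moment. The proof uses neither $\lambda$ nor (A0)--(A2).

\subsection{Elicitability}

\begin{theorem}\label{th:main}
Under {\rm (A0)}, {\rm (A1)} and {\rm (A2)}, the following are equivalent.
\begin{enumerate}
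\item[\rm(a)] The functional $T$ is elicitable.
\item[\rm(b)] There is a strictly consistent performance measure for $T$.
\item[\rm(c)] We have $\delta(R^\circ,R)>0$ whenever
$R=\frac12[F_0]+\frac12[F_1]$ and $T(F_0)\cap T(F_1)=\emptyset$.
\end{enumerate}
The implication from {\rm(b)} to {\rm(c)} holds in the generality of
Theorem~\ref{th:tie}.
\end{theorem}

Condition (c) contains Osband's condition. Suppose that $x$ is correct for
$G_0$ and $G_1$, but not for a mixture $G$ of the two, and let
$R=\frac12[F_x]+\frac12[G]$. A neutral refinement splits $R^\circ$ into
multiples of $[F_x]$, $[G_0]$ and $[G_1]$. Pooling the last two gives $R$, so
$\delta(R^\circ,R)=0$. Thus convexity of the level sets rules out free
conversions of this two-step form. Elicitability amounts to ruling out
conversions of every length, including those whose cost merely tends to zero.

The theorem also applies to statistics that depend on the sample size and have
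no large-sample limit.

\begin{corollary}\label{cor:sample}
Assume {\rm (A0)--(A2)}. Then $T$ is elicitable if and only if there are
statistics $M_n:(\A\times\Obs)^n\to[0,1]$, measurable in the observations, with
the following property. When cases are drawn independently from any population,
\[
\liminf_{n\to\infty}\big(\E\,M_n(\mathrm{rival})-\E\,M_n(\mathrm{ideal})\big)
\]
is nonnegative for every ideal forecaster and every rival, and is positive
unless the rival is ideal.
\end{corollary}

\subsection{Forecast dominance}

One forecast \emph{dominates} another if it does at least as well under every
consistent scoring function (Ehm et al.\ 2016). Holzmann and Eulert (2014)
showed that an ideal forecast dominates any ideal forecast based on less
information. For calibrated forecasts of the mean, Kr\"uger and Ziegel (2021)
identified dominance with the convex order. The next result characterizes
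dominance among ideal forecasts of a general functional.

For a function $H$ on $\cF$, write $H(P)=\sum_ip_iH(F_i)$. Thus $H_S(P)/|P|$
is the mean score of an ideal forecaster. Call a consistent performance
measure \emph{continuous} if $M(P+U)\to M(P)$ as $\|U\|\to0$, for finite $U$
and finite $P\ne0$.

\begin{theorem}\label{th:dominance}
Assume {\rm (A0)} and {\rm (A2)}, and let $P$ and $Q$ be nonzero finite
populations with $m(P)=m(Q)$. Then
\begin{equation}\label{eq:lecam}
\delta(P,Q)=\max_S\,\big\{H_S(P)-H_S(Q)\big\},
\end{equation}
where $S$ ranges over the consistent scoring functions with $H_S(F)\le\|F\|$
for all $F\in\cF$. Moreover, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $H_S(P)\le H_S(Q)$ for every consistent scoring function $S$.
\item[\rm(b)] $\delta(P,Q)=0$.
\item[\rm(c)] $M(P)\le M(Q)$ for every continuous consistent performance
measure $M$.
\end{enumerate}
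\end{theorem}

So if all consistent mean scores agree on the order of two ideal forecasters,
no continuous consistent criterion can reverse it.

\section{Examples}\label{sec:examples}

\subsection{Conditional value-at-risk and central moments}

Gneiting (2011) showed that conditional value-at-risk has level sets that are
not convex, already among finite mixtures of compactly supported densities. By
the two-step conversion above and Theorem~\ref{th:tie}, it has no strictly
consistent performance measure on any convex class that contains these
mixtures and has finite first moments. This case is elementary.

The full theorem is needed when the level sets are convex. For instance, let
$\Obs$ consist of $n+1$ real numbers, where $n\ge3$, and let $\cF$ be the open
simplex. Jia (2026) proved that an identifiable, elicitable functional that
determines the $n$th central moment needs at least $n$ coordinates. Hence the
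identifiable pair formed by the mean and that moment is not elicitable. By
Theorem~\ref{th:main}, it has no strictly consistent performance measure.

\subsection{Marginal expected shortfall}

Let $Y=(Y_1,Y_2)\in\R^2$ and $b(y)=1+|y_2|$, and let $\cF$ be the class of
strictly positive Lebesgue densities with finite $b$-moment. For
$\beta\in(0,1)$, define $T(F)=(v,e)$ by
\[
F(Y_1\le v)=\beta,\qquad e=\E_F[\,Y_2\mid Y_1>v\,].
\]
Here $v$ is the value-at-risk of a financial system, and $e$ is the marginal
expected shortfall of an institution.

Fissler and Hoga (2024) showed that this pair is not elicitable. They ranked
its forecasts by two mean scores in lexicographic order, which rules out exact
impostors. One might hope to merge the two scores into one number in some
nonlinear way, or to find another index altogether.

\begin{theorem}\label{th:MES}
There is no strictly consistent performance measure for $T$. Moreover, if $M$
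is consistent and continuous, then $M(R)=M(R^\circ)$ for every nonzero finite
population $R$ whose cases share the same value-at-risk.
\end{theorem}

A continuous consistent criterion thus gives no credit for knowing how the
marginal expected shortfall varies across these cases.

\subsection{The role of the assumptions}

\emph{Numerical values.} The lexicographic ranking just mentioned shows that
$[-\infty,\infty]$ cannot be replaced by an arbitrary totally ordered set.

\emph{Condition {\rm (A2)}.} Let $\cF$ be the class of all distributions on
$\{0,1\}$, and let $T(F)=\one(F(\{1\})>0)$. Put $M=\infty$ if the forecast $0$
and the outcome $1$ occur together with positive probability. Otherwise let
$M$ be the probability of the forecast $1$. This measure is strictly
consistent. But $T$ is not elicitable, because the inequality
$S(0,\delta_0)<S(1,\delta_0)$ persists for distributions near $\delta_0$.

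\emph{The dominating measure.} Let $T(F)$ be the total mass of the atoms of
$F$, on the class of Borel distributions on $[0,1]$ with $0<T(F)<1$.
Conditions (A0)--(A2) hold, with $\cE$ the space of all signed measures. As
$T$ is affine under countable mixtures,
$M=\sum_ip_i\{x_i^2-2x_iT(F_i)\}/|P|$ depends only on the joint law, and it is
strictly consistent. Now let $L$ be the uniform distribution. Each of the
distributions $\frac14\delta_0+\frac14\delta_y+\frac12L$ has $T=\frac12$, while
their average over $y\sim L$ has $T=\frac14$. Integrating the consistency
inequalities shows that $T$ is not elicitable.

\section{Other classes of distributions}\label{sec:other}

The functional in the last example is discontinuous. For continuous
identifiable functionals the dominating measure can be dropped, so that
discrete and continuous distributions are treated together.

Let $\Obs$ be a Polish space, let $b$ be continuous, and let $\cE$ now consist
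of \emph{all} signed Borel measures with $\|r\|<\infty$. For probability
measures in $\cE$, write $G_n\to G$ if $\int s\,\mathrm dG_n\to\int
s\,\mathrm dG$ for all continuous $s$ with $|s|\le b$. This $b$-weak topology
is separable and metrizable, and the finitely supported measures are dense in
it (see F\"ollmer and Schied 2016, Appendix A).

\begin{theorem}\label{th:borel}
In this setting, assume {\rm (A0)}, and let $T$ be a single-valued continuous
map from $\cF$ onto a metric space $\A$. Suppose that $T$ has an
identification function $V:\A\times\Obs\to\R^k$ such that
\begin{enumerate}
\item[\rm(i)] $V$ is continuous in each argument, and
$c(x)=\sup_y|V(x,y)|/b(y)$ is locally bounded;
\item[\rm(ii)] the origin is interior to $\{\E_FV(x,Y):F\in\cF\}$ for every
$x\in\A$.
\end{enumerate}
Then statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{th:main} are
equivalent. When they hold, there is a strictly consistent scoring function
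that is continuous in the observation.
\end{theorem}

For small classes, such as finite Gaussian mixtures, condition (A0) fails.
Elicitability can still be characterized, by the absence of approximate
impostors. Let $\cF$ be any convex class in a separable normed space $\cE$ of
signed measures on which every bounded linear functional is integration
against a measurable function. Call such functions \emph{admissible}. In the
space of Section~\ref{sec:theory}, the functions bounded by a multiple of $b$
are admissible. For the measures with finite first moment on a Polish space,
under the Kantorovich--Rubinstein norm, the Lipschitz functions are admissible.

For finitely many cases $(p_i,F_i)$, correct forecasts $t_i\in T(F_i)$ and
arbitrary forecasts $x_i$, put
\[
D_z=\sum_{i:\,x_i=z}p_iF_i-\sum_{i:\,t_i=z}p_iF_i\qquad(z\in\A).
\]
The two forecasters have the same joint law exactly when every $D_z$ vanishes.

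\begin{theorem}\label{th:general}
Assume {\rm (A1)}. There is a strictly consistent $S:\A\times\Obs\to\R$ with
every $S(x,\cdot)$ admissible if and only if there is a function
$a:\A\to[1,\infty)$ such that, whenever $x\notin T(F)$,
\[
\inf\sum_{z\in\A}a(z)\,\|D_z\|>0.
\]
The infimum is over all finite lists as above with $(p_1,F_1,x_1)=(1,F,x)$.
\end{theorem}

This complement is close in spirit to the implementability theorems of Rochet
(1987) and Rahman (2024). Its point is that one scoring function strictly
penalizes all errors at once.

\section{Discussion}\label{sec:discussion}

The restriction to mean scores turns out to be harmless. Under our
assumptions, a functional that any numerical criterion evaluates consistently
and strictly can also be evaluated by a scoring function. A proof that a
functional is not elicitable therefore ends the search for such a criterion,
provided that it covers all scoring functions and not only smooth ones. The
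forecaster should then be asked for a richer, elicitable report.

Three limits should be kept in mind. First, we study criteria that rate each
forecaster by a number computed from that forecaster's own record. Pairwise
tests, lexicographic rankings, and statistics whose margin vanishes as the
sample grows are not excluded. Second, Theorem~\ref{th:main} relies on the
assumptions in Table~\ref{tab:assumptions}, and we have not determined the
weakest conditions under which it holds. Third, condition (c) is a criterion
and not a decision procedure. Each conversion in \eqref{eq:delta} is a finite
certificate for an upper bound on the cost, but showing that the cost is zero
may take an infinite sequence of them.

\appendix
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}\setcounter{theorem}{0}
\section*{Appendix A: Proofs for Sections \ref{sec:theory} and \ref{sec:examples}}

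\begin{lemma}\label{le:monotone}
Let $M$ be consistent and let $B$ be a population. For the nonzero populations
that appear below, the following holds.
\begin{enumerate}
\item[\rm(a)] If $R_1,R_2,\dots$ are finite populations with
$\sum_n\|R_n\|<\infty$, then $M(B+\sum_nR_n)\le M(B+\sum_nR_n^\circ)$. The
inequality is strict if $M$ is strictly consistent and some nonzero $R_n$ is
not unanimous.
\item[\rm(b)] If $P\rightsquigarrow Q$, then $M(B+P)\le M(B+Q)$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.} (a) Consider a forecaster for $B+\sum_nR_n$ who is ideal
on $B$ and who issues, in all cases of $R_n$, one forecast that is correct for
$m(R_n)/|R_n|$. This forecaster has the joint law of an ideal forecaster for
$B+\sum_nR_n^\circ$, and makes a mistake if some $R_n$ is not unanimous.

(b) Pooling is covered by (a). Let $R$ be unanimous, with common forecast $x$,
and let $B'$ be any population. A forecaster for $B'+R^\circ$ who is ideal on
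$B'$ and issues $x$ on $R^\circ$ has the joint law of an ideal forecaster for
$B'+R$. Hence $M(B'+R^\circ)\le M(B'+R)$. \done

\bigskip\noindent{\em Proof of Theorem \ref{th:tie}.}
For $n\ge1$ choose a finite population $U_n$ with
\begin{equation}\label{eq:Un}
\|U_n\|\le\eta\,4^{-n},\qquad R^\circ+U_n\rightsquigarrow R+U_n^\circ.
\end{equation}
For $t\in[0,1]$ define
\[
B_t=\sum_{n\ge1}2^n\big\{(1-t)\,U_n+t\,U_n^\circ\big\},
\]
so that $\|B_t\|\le\eta$. Put $\varphi(t)=M(R+B_t)$ and
$\psi(t)=M(R^\circ+B_t)$. By Lemma~\ref{le:monotone}, $\varphi(t)\le\psi(t)$.
We claim that
\begin{equation}\label{eq:jump}
\psi(s)\le\varphi(t)\qquad\mbox{whenever } s<t.
\end{equation}
Choose $N$ with $2^N(t-s)\ge1$. Let $c_n=2^n(t-s)-\one(n=N)\ge0$ and
$B'=\sum_n2^n\{(1-t)U_n+sU_n^\circ\}$. Then
\[
B_s=B'+U_N+\sum_nc_nU_n,\qquad B_t=B'+U_N^\circ+\sum_nc_nU_n^\circ.
\]
By \eqref{eq:Un} and part (b) of the lemma, followed by part (a),
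\[
M(R^\circ+B_s)\le M\Big(R+B'+U_N^\circ+\sum_nc_nU_n\Big)\le M(R+B_t).
\]
This proves \eqref{eq:jump}. The open intervals $(\varphi(t),\psi(t))$ are
therefore pairwise disjoint. Each nonempty one contains a rational number, so
$\varphi(t)=\psi(t)$ for all but countably many $t$. \done

\bigskip
Let $\cH$ be the set of functions $H$ on $\cF$ such that $0\le H(F)\le\|F\|$
for all $F$, and $H(R)\le H(R^\circ)$ for all finite $R$, with equality when
$R$ is unanimous.

\begin{lemma}\label{le:dual}
If $P$ and $Q$ are finite and $m(P)=m(Q)$, then
$\delta(P,Q)=\max_{H\in\cH}\{H(P)-H(Q)\}$.
\end{lemma}

\noindent{\em Proof.} No move decreases any $H\in\cH$. So
$P+U\rightsquigarrow Q+U^\circ$ implies
$H(P)-H(Q)\le H(U^\circ)-H(U)\le\|U\|$. Thus $H(P)-H(Q)\le\delta(P,Q)$.

For the converse, let $W$ be the vector space of finitely supported signed
measures on $\cF$. Let $C\subseteq W$ be the convex cone generated by the
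increments of moves, that is, by all $R^\circ-R$ and by $R-R^\circ$ for
unanimous $R$. For $u\in W$ put
\[
\rho(u)=\inf\big\{\|U'\|:\ u+d=U'-U,\ d\in C,\ U\mbox{ and }U'
\mbox{ finite populations}\big\}.
\]
This function is finite, nonnegative and sublinear. By the Hahn--Banach
theorem there is a linear $H\le\rho$ on $W$ with $H(P-Q)=\rho(P-Q)$. We have
$\rho(-d)=0$ for $d\in C$, $\rho(-[F])=0$ and $\rho([F])\le\|F\|$. Hence
$F\mapsto H([F])$ belongs to $\cH$.

It remains to show that $\delta(P,Q)\le\rho(P-Q)$. Let $P-Q+d=U'-U$ with
$d\in C$. Then $m(U')=m(U)$, so $\|U'\|=\|U\|$. Write $d=\sum_j(R_j'-R_j)$,
where each passage from $R_j$ to $R_j'$ is a move, and let $K=\sum_jR_j$. For
an integer $N\geq 1$ and $0\le k\le N$ define the populations
\[
Z_k=(1-k/N)(P+U)+(k/N)(Q+U').
\]
Since $Z_{k+1}-Z_k=d/N$, we have
\[
Z_k+K/N\ \rightsquigarrow\ Z_k+\frac1N\sum_jR_j'\ =\ Z_{k+1}+K/N.
\]
After $N$ such steps and a final pooling,
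$P+(U+K/N)\rightsquigarrow Q+(U+K/N)^\circ$. Hence
$\delta(P,Q)\le\|U'\|+\|K\|/N$, and we let $N\to\infty$. \done

\bigskip
Let $\cK=\{cF:c\ge0,\ F\in\cF\}$, and let $\cK_x$ be the convex cone generated
by $\{F:x\in T(F)\}$. Extend $H\in\cH$ to $\cK$ by $H(cF)=cH(F)$. Then $H$ is
superadditive on $\cK$ and additive on each $\cK_x$.

By (A0), $\cE=\cK-\cK$. Also $r+\varepsilon F_+\in\cK$ for all $r\ge0$ and
$\varepsilon>0$, so a linear functional that is nonnegative on $\cK$ is
positive on $\cE$. Positive linear functionals on a Banach lattice are bounded.

\begin{lemma}\label{le:support}
Assume {\rm (A0)} and {\rm (A2)}. There is a function $a:\A\to[0,\infty)$ with
the following property. For every $H\in\cH$ and $x\in\A$ there is a positive
linear functional $\ell_x$ on $\cE$, of norm at most $a(x)$, with $\ell_x\ge H$
on $\cK$ and $\ell_x=H$ on $\cK_x$.
\end{lemma}

\noindent{\em Proof.} For $r\in\cE$ put
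\[
q(r)=\inf\big\{H(k')-H(k)-H(f):\ r=k'-k-f,\ \ k,k'\in\cK_x,\ f\in\cK\big\}.
\]
Every $r$ has such a representation. Indeed, write $r=f_1-f_2$ with
$f_1,f_2\in\cK$. By (A2) there is a $g\in\cK$ with $f_1+g\in\cK_x$, and
$r=(f_1+g)-(g+f_2)$.

The sum of two representations is a representation, and its value is at most
the sum of their values. Any representation of $0$ has nonnegative value,
because $H(k+f)\ge H(k)+H(f)$. Adding representations of $r$ and $-r$ shows
that $q(r)>-\infty$. Thus $q$ is finite and sublinear, and there is a linear
$\ell_x\le q$. From $q(-f)\le-H(f)$ and $q(k)\le H(k)$ we get
$\ell_x\ge H\ge0$ on $\cK$ and $\ell_x=H$ on $\cK_x$.

Now consider all positive linear functionals $\ell$ with $\ell(k)\le\|k\|$ on
$\cK_x$. For $f\in\cK$, choose $g\in\cK$ with $f+g\in\cK_x$. Then
$0\le\ell(f)\le\|f+g\|$. The family is therefore pointwise bounded on $\cE$.
By the uniform boundedness principle its norms have a common bound $a(x)$,
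which does not depend on $H$. \done

\bigskip
In the dominated setting, $\ell_x$ is integration against a measurable function
$S(x,\cdot)$ with $0\le S(x,\cdot)\le a(x)\,b$. This $S$ is a consistent
scoring function with Bayes risk $H$.

Conversely, let $S$ be any consistent scoring function. Its Bayes risk is
concave, and $H_S(R)=H_S(R^\circ)$ for unanimous $R$. For fixed $x_0\in\A$,
integration against $S(x_0,\cdot)$ is a positive linear functional on $\cE$.
So for some constant $C_S$,
\begin{equation}\label{eq:bound}
0\le H_S(F)\le S(x_0,F)\le C_S\,\|F\|\qquad(F\in\cF).
\end{equation}
Thus $\cH$ is exactly the set of Bayes risks $H_S$ of consistent scoring
functions that satisfy $H_S(F)\le\|F\|$.

\begin{lemma}\label{le:single}
Assume {\rm (A0)} and {\rm (A2)}. There is an $H^*\in\cH$ such that
$H^*(R^\circ)>H^*(R)$ for every finite $R$ for which some $H\in\cH$ has
$H(R^\circ)>H(R)$.
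\end{lemma}

\noindent{\em Proof.} Let $\cF_n$ be the set of those $F$ for which some
$x\in T(F)$ has $a(x)\le n$. These sets cover $\cF$. For $F,G\in\cF_n$, and
with such an $x$ chosen for $G$,
\[
H(F)-H(G)\le\ell_x(F-G)\le n\,\|F-G\|.
\]
So every $H\in\cH$ is $n$-Lipschitz on $\cF_n$.

Let $\mathcal D$ be a countable set that contains a dense subset of each
$\cF_n$. Since $\R^{\mathcal D}$ is separable and metrizable, there are
$H_1,H_2,\ldots\in\cH$ whose restrictions to $\mathcal D$ are dense among the
restrictions of all members of $\cH$. By the Lipschitz bounds, every $H\in\cH$
is a pointwise limit on $\cF$ of a sequence drawn from the $H_j$.

Put $H^*=\sum_j2^{-j}H_j\in\cH$. If $H^*(R^\circ)=H^*(R)$, then the same
equality holds for each $H_j$, and hence for each $H\in\cH$. \done

\bigskip\noindent{\em Proof of Theorem \ref{th:main}.}
Suppose (a), and let $S$ be strictly consistent. Take $M$ to be the expected
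score under the joint law. By \eqref{eq:bound} it is finite for ideal
forecasters, so it is strictly consistent. This gives (b).

Suppose (b), and let $R$ be as in (c). Then $R$ is not unanimous, so
$M(R+B)<M(R^\circ+B)$ for every $B$ by Lemma~\ref{le:monotone}.
Theorem~\ref{th:tie} gives $\delta(R^\circ,R)>0$.

Suppose (c), and let $S$ be a consistent scoring function with Bayes risk
$H^*$. Let $x\notin T(F)$ and $R=\frac12[F_x]+\frac12[F]$, with $F_x$ from
(A1). By (c) and Lemmas \ref{le:dual} and \ref{le:single},
\begin{equation}\label{eq:strict}
\tfrac12H^*(F_x)+\tfrac12H^*(F)<H^*(R^\circ)\le
\tfrac12S(x,F_x)+\tfrac12S(x,F).
\end{equation}
Since $S(x,F_x)=H^*(F_x)$, we get $S(x,F)>H^*(F)$. So $S$ is strictly
consistent. \done

\bigskip\noindent{\em Proof of Corollary \ref{cor:sample}.}
The expectation of $M_n$ depends only on the joint law. Its limit along a
fixed free ultrafilter is a strictly consistent performance measure, and
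Theorem~\ref{th:main} applies. Conversely, let $\bar S_n$ be the mean score
\eqref{eq:mean} for a strictly consistent $S$, and take
$M_n=\bar S_n/(1+\bar S_n)$. The property follows from \eqref{eq:bound}, the
strong law of large numbers and bounded convergence. \done

\bigskip\noindent{\em Proof of Theorem \ref{th:dominance}.}
Equation \eqref{eq:lecam} follows from Lemma~\ref{le:dual} and the description
of $\cH$ after \eqref{eq:bound}. It shows that (a) implies (b).

Suppose (b), and choose $U_n$ with $\|U_n\|\to0$ and
$P+U_n\rightsquigarrow Q+U_n^\circ$. Then $M(P+U_n)\le M(Q+U_n^\circ)$ by
Lemma~\ref{le:monotone}, and continuity gives (c).

Finally, the expected score under a consistent $S$ is a consistent performance
measure. It is continuous by \eqref{eq:bound} and because $|U|\le\|U\|$. As
$|P|=|Q|$, statement (c) implies (a). \done

\bigskip\noindent{\em Proof of Theorem \ref{th:MES}.}
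The functional maps onto $\A=\R^2$. For $x=(v,e)$, an identification function
is
\[
V(x,y)=\big(\one(y_1\le v)-\beta,\ (y_2-e)\,\one(y_1>v)\big).
\]
Its expectations cover a neighborhood of the origin, so (A0)--(A2) hold. We
give a direct argument that applies to every consistent scoring function $S$,
smooth or not.

Let $x'=(v',e')$ and $D=S(x',\cdot)-S(x,\cdot)$. The function
$z\mapsto\inf\{\E_FD:\E_FV(x,Y)=z\}$ is convex, is less than $+\infty$ near the
origin, and is nonnegative at the origin. So it has a subgradient $c$ there,
and $\E_FD\ge c\cdot\E_FV(x,Y)$ for all $F\in\cF$. Exchanging the roles of $x$
and $x'$, we find $c,c'\in\R^2$ with
\begin{equation}\label{eq:sandwich}
c\cdot V(x,y)\le D(y)\le c'\cdot V(x',y)\qquad\mbox{for almost all }y.
\end{equation}

Suppose $v<v'$. Since $y_2$ ranges over the whole line, \eqref{eq:sandwich}
forces $c_2=c_2'$ on the region $y_1>v'$, and $c_2=0$ on the region
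$v<y_1\le v'$. Hence $D$ is essentially bounded. By symmetry this holds
whenever $v\ne v'$. Passing through a third forecast, it also holds when
$v=v'$.

Now let $v=v'$. As $D$ is essentially bounded, \eqref{eq:sandwich} on the
region $y_1>v$ gives $c_2=c_2'=0$. Taking expectations in \eqref{eq:sandwich}
shows that $\E_FD=0$ for every $F$ with value-at-risk $v$.

So $S$ is not strictly consistent, and the first claim follows from
Theorem~\ref{th:main}. Moreover, $H_S$ is affine on the convex set of
distributions with value-at-risk $v$. Thus $H_S(R)=H_S(R^\circ)$ for every
consistent $S$, and the second claim follows from
Theorem~\ref{th:dominance}. \done

\section*{Appendix B: Proofs for Section \ref{sec:other}}

\noindent{\em Proof of Theorem \ref{th:borel}.}
Conditions (A1) and (A2) hold. Lemmas \ref{le:monotone}--\ref{le:support}, the
bound \eqref{eq:bound}, and the implications from (a) to (b) and from (b) to
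(c) did not use the dominating measure. It remains to show that (c) implies
(a).

Fix $H\in\cH$, with functionals $\ell_x$ from Lemma~\ref{le:support}. For
nonzero $f\in\cK$, let $T(f)$ be the value of $T$ at the normalization of $f$.
Write $V(x,f)=\int V(x,y)\,\mathrm df(y)$, so that
$\cK_x=\{f\in\cK:V(x,f)=0\}$.

\smallskip
\emph{Step 1: local bounds.} Fix $x$. By (ii), the origin is interior to the
convex hull of finitely many vectors $V(x,F_j)$ with $F_j\in\cF$. By (i) and
dominated convergence, these vectors are continuous in $x$. So there is a
constant $\kappa$ such that, for all $x'$ near $x$ and all $f\in\cK$, some
$g\in\cK$ satisfies
\begin{equation}\label{eq:correct}
f+g\in\cK_{x'},\qquad\|g\|\le\kappa\,|V(x',f)|.
\end{equation}
Then $0\le\ell_{x'}(f)\le H(f+g)\le(1+\kappa\,c(x'))\|f\|$. Hence the norms of
the $\ell_x$ are locally bounded in $x$.

\smallskip
\emph{Step 2: approximate equality.} Let $G_n\to G$ in $\cF$, let $f\in\cK$,
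and put $x=T(f+G)$. We claim that
\begin{equation}\label{eq:approx}
H(f+G_n)-\ell_x(f+G_n)\to0.
\end{equation}
Let $f_n=f+G_n$ and $x_n=T(f_n)$. Then $x_n\to x$ and $V(x,f_n)\to0$. By
\eqref{eq:correct} there are $g_n\in\cK$ with $\|g_n\|\to0$ and
$f_n+g_n\in\cK_x$. By Step 1, $\ell_{x_n}(g_n)\to0$. Therefore
\begin{align*}
\ell_x(f_n)\ge H(f_n)&=\ell_{x_n}(f_n+g_n)-o(1)\\
&\ge H(f_n+g_n)-o(1)=\ell_x(f_n+g_n)-o(1)\ge\ell_x(f_n)-o(1),
\end{align*}
which proves \eqref{eq:approx}.

\smallskip
\emph{Step 3: the differences $\ell_x-\ell_{x'}$ are continuous.} Keep the
sequence $G_n$. Let $J(x)$ be the limit of the bounded sequence $\ell_x(G_n-G)$
along a fixed free ultrafilter. If $x'=T(f+G)$, then \eqref{eq:approx} and the
inequality $H\le\ell_x$ give
\begin{equation}\label{eq:J}
J(x')-J(x)\le(\ell_x-\ell_{x'})(f+G)\qquad\mbox{for every }x\in\A.
\end{equation}
Given $x,x'\in\A$, use (A2) to choose $f,f'\in\cK$ with $T(f+G)=x$ and
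$T(f'+G)=x'$. For $0\le i\le N$ put $h_i=(1-i/N)f+(i/N)f'+G$ and
$z_i=T(h_i)$. Since $(\ell_{z_i}-\ell_{z_{i+1}})(h_i)\le0$, inequality
\eqref{eq:J} yields
\[
J(z_{i+1})-J(z_i)\le(\ell_{z_i}-\ell_{z_{i+1}})(h_{i+1})
\le\frac1N\,(\ell_{z_i}-\ell_{z_{i+1}})(f'-f).
\]
Summing over $i$ gives $J(x')-J(x)\le N^{-1}(\ell_x-\ell_{x'})(f'-f)$. Let
$N\to\infty$ and exchange $x$ and $x'$ to see that $J$ is constant. The
ultrafilter was arbitrary, so $(\ell_x-\ell_{x'})(G_n-G)\to0$.

Thus $\ell_x-\ell_{x'}$ is continuous on $\cF$. By mixing with $F_+$, it is
continuous on all probability measures in $\cE$.

\smallskip
\emph{Step 4: a scoring function.} Fix $x_0\in\A$ and define
\[
S(x,y)=(\ell_x-\ell_{x_0})(\delta_y)+a(x_0)\,b(y).
\]
This function is nonnegative, continuous in $y$, and bounded in $y$ by a
multiple of $b$. The identity
\[
S(x,F)=(\ell_x-\ell_{x_0})(F)+a(x_0)\|F\|
\]
holds for finitely supported $F$, and hence for all $F$ by continuity. So $S$
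is consistent, and $H_S$ differs from $H$ by an affine function. By
\eqref{eq:approx} with $f=0$, we have
$H_S(G_n)=S(T(G),G_n)+o(1)\to H_S(G)$. Thus $H_S$ is continuous.

\smallskip
\emph{Step 5: strictness.} By Step 4, for each $H\in\cH$ the set of pairs
$(F_0,F_1)$ with
\[
H\big(\tfrac12F_0+\tfrac12F_1\big)>\tfrac12H(F_0)+\tfrac12H(F_1)
\]
is open. By (c) and Lemma~\ref{le:dual}, these sets cover the pairs with
$T(F_0)\ne T(F_1)$. The space is separable and metrizable, so countably many
of them, belonging to $H_1,H_2,\ldots$, already cover these pairs. Apply Step 4
to $H^*=\sum_j2^{-j}H_j$. The argument in \eqref{eq:strict}, with $H_S$ in
place of $H^*$, shows that the resulting $S$ is strictly consistent. \done

\bigskip\noindent{\em Proof of Theorem \ref{th:general}.}
Let $S$ be strictly consistent, and let $a(z)$ be the larger of $1$ and the
norm of $S(z,\cdot)$ as a functional on $\cE$. Then
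\[
\sum_za(z)\|D_z\|\ge\sum_ip_i\big\{S(x_i,F_i)-S(t_i,F_i)\big\}
\ge S(x,F)-H_S(F)>0.
\]

Conversely, give the direct sum $\bigoplus_{z\in\A}\cE$ the norm
$\sum_za(z)\|r_z\|$. Let $C$ be the convex cone generated by the vectors
$(\delta_x-\delta_t)\otimes F$ with $x\in\A$, $F\in\cF$ and $t\in T(F)$. If
$x\notin T(F)$ and $t\in T(F)$, the hypothesis says that
$-(\delta_x-\delta_t)\otimes F$ has positive distance from $C$. By the
separation theorem, some functional of norm one is nonnegative on $C$ and
positive at $(\delta_x-\delta_t)\otimes F$. Its components define a consistent
$S$ with $S(x,F)>H_S(F)$, and each $S(z,\cdot)$ is admissible with norm at most
$a(z)$.

Let $\cH_a$ be the set of Bayes risks of all consistent $S$ with these norm
bounds. It is closed under countable convex combinations. The proof of
Lemma~\ref{le:single} therefore applies to it, and gives a function
$H^*\in\cH_a$ with the property stated there.

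Suppose $T(F_0)\cap T(F_1)=\emptyset$, and choose
$z\in T(\frac12F_0+\frac12F_1)$. Then $z$ is incorrect for $F_0$, say. Take $S$
as above with $S(z,F_0)>H_S(F_0)$. Then
\[
H_S\big(\tfrac12F_0+\tfrac12F_1\big)=\tfrac12S(z,F_0)+\tfrac12S(z,F_1)
>\tfrac12H_S(F_0)+\tfrac12H_S(F_1).
\]
The same strict inequality holds for $H^*$. By (A1) and the argument in
\eqref{eq:strict}, a consistent $S$ with Bayes risk $H^*$ is strictly
consistent. \done

\section*{References}

\begin{list}{}{\leftmargin 7mm \itemindent -7mm \itemsep 0mm}
\item Acerbi, C., and Sz\'ekely, B.\ (2014), ``Back-Testing Expected
Shortfall,'' {\em Risk}, 27(11), 76--81.
\item Blackwell, D.\ (1953), ``Equivalent Comparisons of Experiments,''
{\em Annals of Mathematical Statistics}, 24, 265--272.
\item Cerreia-Vioglio, S., Maccheroni, F., and Marinacci, M.\ (2017),
``Stochastic Dominance Analysis Without the Independence Axiom,''
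{\em Management Science}, 63, 1097--1109.
\item Debreu, G.\ (1954), ``Representation of a Preference Ordering by a
Numerical Function,'' in {\em Decision Processes}, Wiley, New York,
pp.~159--165.
\item Dubra, J., Maccheroni, F., and Ok, E.~A.\ (2004), ``Expected Utility
Theory Without the Completeness Axiom,'' {\em Journal of Economic Theory},
115, 118--133.
\item Ehm, W., Gneiting, T., Jordan, A., and Kr\"uger, F.\ (2016), ``Of
Quantiles and Expectiles: Consistent Scoring Functions, Choquet
Representations and Forecast Rankings,'' {\em Journal of the Royal Statistical
Society, Ser.~B}, 78, 505--562.
\item Fissler, T., and Hoga, Y.\ (2024), ``Backtesting Systemic Risk Forecasts
Using Multi-Objective Elicitability,'' {\em Journal of Business and Economic
Statistics}, 42, 485--498.
\item Fissler, T., and Ziegel, J.~F.\ (2016), ``Higher Order Elicitability and
Osband's Principle,'' {\em Annals of Statistics}, 44, 1680--1707.
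\item F\"ollmer, H., and Schied, A.\ (2016), {\em Stochastic Finance}, 4th
edition, De Gruyter, Berlin.
\item Fritz, T.\ (2017), ``Resource Convertibility and Ordered Commutative
Monoids,'' {\em Mathematical Structures in Computer Science}, 27, 850--938.
\item Frongillo, R., and Kash, I.~A.\ (2015), ``Vector-Valued Property
Elicitation,'' {\em Proceedings of Machine Learning Research}, 40, 710--727.
\item Frongillo, R., and Kash, I.~A.\ (2021a), ``General Truthfulness
Characterizations via Convex Analysis,'' {\em Games and Economic Behavior},
130, 636--662.
\item Frongillo, R., and Kash, I.~A.\ (2021b), ``Elicitation Complexity of
Statistical Properties,'' {\em Biometrika}, 108, 857--879.
\item Frongillo, R., Kash, I.~A., and Becker, S.\ (2016), ``Open Problem:
Property Elicitation and Elicitation Complexity,'' {\em Proceedings of Machine
Learning Research}, 49, 1655--1658.
\item Gneiting, T.\ (2011), ``Making and Evaluating Point Forecasts,''
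{\em Journal of the American Statistical Association}, 106, 746--762.
\item Gupta, H.~V., Kling, H., Yilmaz, K.~K., and Martinez, G.~F.\ (2009),
``Decomposition of the Mean Squared Error and NSE Performance Criteria,''
{\em Journal of Hydrology}, 377, 80--91.
\item Heinrich, C.\ (2014), ``The Mode Functional Is Not Elicitable,''
{\em Biometrika}, 101, 245--251.
\item Holzmann, H., and Eulert, M.\ (2014), ``The Role of the Information Set
for Forecasting---With Applications to Risk Management,'' {\em Annals of
Applied Statistics}, 8, 595--621.
\item Jia, J.\ (2026), ``An Unbounded Gap Between Identification and
Identifiable Elicitation: Central Moments,'' arXiv:2610.24009.
\item Kr\"uger, F., and Ziegel, J.~F.\ (2021), ``Generic Conditions for
Forecast Dominance,'' {\em Journal of Business and Economic Statistics}, 39,
972--983.
\item Lambert, N.~S., Pennock, D.~M., and Shoham, Y.\ (2008), ``Eliciting
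Properties of Probability Distributions,'' in {\em Proceedings of the 9th ACM
Conference on Electronic Commerce}, pp.~129--138.
\item Lambert, N.~S., and Shoham, Y.\ (2009), ``Eliciting Truthful Answers to
Multiple-Choice Questions,'' in {\em Proceedings of the 10th ACM Conference on
Electronic Commerce}, pp.~109--118.
\item Le Cam, L.\ (1964), ``Sufficiency and Approximate Sufficiency,''
{\em Annals of Mathematical Statistics}, 35, 1419--1455.
\item Lieb, E.~H., and Yngvason, J.\ (1999), ``The Physics and Mathematics of
the Second Law of Thermodynamics,'' {\em Physics Reports}, 310, 1--96.
\item Osband, K.~H.\ (1985), ``Providing Incentives for Better Cost
Forecasting,'' Ph.D.\ Thesis, University of California, Berkeley.
\item Rahman, D.\ (2024), ``Detecting Profitable Deviations,'' {\em Journal of
Mathematical Economics}, 111, 102946.
\item Rochet, J.-C.\ (1987), ``A Necessary and Sufficient Condition for
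Rationalizability in a Quasi-Linear Context,'' {\em Journal of Mathematical
Economics}, 16, 191--200.
\item Savage, L.~J.\ (1971), ``Elicitation of Personal Probabilities and
Expectations,'' {\em Journal of the American Statistical Association}, 66,
783--801.
\item Steinwart, I., Pasin, C., Williamson, R., and Zhang, S.\ (2014),
``Elicitation and Identification of Properties,'' {\em Proceedings of Machine
Learning Research}, 35, 482--526.
\item Ziegel, J.~F.\ (2016), ``Coherence and Elicitability,''
{\em Mathematical Finance}, 26, 901--918.
\end{list}

\end{document}
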